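\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Err}{Err}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newtheorem{defn}{Definition}
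\numberwithin{equation}{section}

\title{Explicit Fourier decay for Patterson-Sullivan measures of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Patterson-Sullivan measure of a convex co-compact Schottky subgroup of $\mathrm{PSL}_2(\R)$, of any dimension $\delta\in(0,1)$, has power Fourier decay with every exponent below
$\max\{\frac{\delta^2}{2(2\delta+1)},\,c\,\delta^{3/2}\}$, where $c>0$ is absolute. The first term improves the exponent of Lequen and Sahlsten throughout their range $\delta>\frac12$. The second shows that the true exponent is of larger order than $\delta^2$ as $\delta\to0$. Both bounds allow non-linear phases. The main tool is a martingale argument for projections, which gives in particular an essentially optimal pair correlation bound for the derivatives of the elements of the group.
\end{abstract}

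\maketitle

\section{Introduction}

Consider a non-elementary convex co-compact Schottky group $\Gamma<\mathrm{PSL}_2(\R)$, with limit set $\Lambda_\Gamma\subset\R$ of Hausdorff dimension $\delta\in(0,1)$ and Patterson-Sullivan measure $\mu$. Write $e(t)=e^{2\pi it}$ and $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. Bourgain and Dyatlov \cite{BD} deduced from the discretised sum-product theorem \cite{Bourgain} that $|\widehat\mu(\xi)|\lesssim|\xi|^{-\sigma}$ for some $\sigma>0$ depending only on $\delta$. Other proofs and generalisations appear in \cite{Li,LNP,Khalil,BKS}. These works do not give a value for $\sigma$. Such a value is of interest because it feeds directly into bounds for the resonances of $\Gamma\backslash\mathbb H^2$, see \cite{BD,Soares}.

An explicit exponent was found recently by Lequen and Sahlsten \cite{LS}, who built on the method developed for continued fractions in \cite{Kaufman,QR,JS}. For $\delta>\frac12$ and linear phases they obtained
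\[
\sigma_{\mathrm{LS}}(\delta)=\frac{\delta(2\delta-1)}{(2\delta+1)(3-\delta)}.
\]
This is the best explicit exponent that we know of in the literature. We increase it, and remove the restrictions on both the dimension and the phase.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\delta\in(0,1)$ be arbitrary, and let
\[
0<\sigma<\max\Big\{\frac{\delta^2}{2(2\delta+1)},\ c\,\delta^{3/2}\Big\}.
\]
Let $\varphi:\R\to\R$ and $g:\R\to\mathbb C$ satisfy $\|\varphi\|_{C^2}+\|g\|_{C^1}\le K$ on a fixed interval containing the Schottky intervals, and $|\varphi'|\ge1/K$ on $\Lambda_\Gamma$. Then, with $C=C(\Gamma,\sigma,K)$,
\[
\Big|\int e(-\xi\varphi(x))g(x)\,d\mu(x)\Big|\le C|\xi|^{-\sigma}\qquad\text{for all }|\xi|\ge1 .
\]
In particular $|\widehat\mu(\xi)|\le C|\xi|^{-\sigma}$.
\end{thm}

As in \cite{BD,LS}, we split $\mu$ into cylinders and study how the derivatives of the corresponding group elements are distributed. The non-concentration estimate used in those papers says that the distribution is at least $\delta$-dimensional. We show that it is essentially flat, down to the finest scale allowed by the number of elements (Lemma \ref{lem:pair}). This gives the first exponent. For the second we need cancellation at much finer scales. We get it by showing that the distribution has few large Fourier coefficients (Lemma \ref{lem:large}). The idea of making a set of large Fourier coefficients grow under sums and products comes from \cite{BGK,Bourgain}, and the concluding double use of H\"older's inequality is classical, see \cite{KS}.

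Both steps rest on a statement about projections in a Cantor set of directions (Lemma \ref{lem:tri}). The closest earlier result is the theorem of Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} that Marstrand's projection theorem holds for uniformly perfect measures on directions; see also \cite{OS,Orponen,Wu}. We claim no novelty for that phenomenon. We need the direction to be allowed to depend on the projected point, at a cost linear in their mutual information, and we give a direct proof of such a version. It adapts the commutator argument of the high entropy method of Einsiedler and Katok \cite{EK}, and uses entropy scale by scale as in \cite{HS}.

\begin{rems}
\begin{itemize}
\item[(1)] The first exponent exceeds $\sigma_{\mathrm{LS}}(\delta)$ by $\frac{\delta(1-\delta)(2+\delta)}{2(2\delta+1)(3-\delta)}$. At $\delta=\frac12$, where $\sigma_{\mathrm{LS}}$ vanishes, it equals $\frac1{16}$. Both exponents tend to $\frac16$ as $\delta\to1$.

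\item[(2)] The proof gives $c=10^{-27}$, with no attempt at optimisation. The interest of the second exponent is its order of magnitude as $\delta\to0$.

\item[(3)] No exponent can exceed $\delta/2$. We do not determine the optimal exponent, and we do not obtain a lower bound linear in $\delta$.

\item[(4)] Since non-linear phases are allowed, Theorem \ref{thm:main} gives $\beta_{\mathrm F}\ge\delta^2/(2\delta+1)$ in the notation of Soares \cite{Soares}. He proves that there are only finitely many resonances to the right of any vertical line $\operatorname{Re}s=s_0$ with $s_0>\delta-\delta\beta_{\mathrm F}/(4\delta+2\beta_{\mathrm F})$. So this holds for every $s_0>\delta-\delta^2/(4+10\delta)$.
\end{itemize}
\end{rems}

\section{Preliminaries}

Unless we say otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the Schottky data, hence on $\delta$, and on $K$. Logarithms are in base $2$, and $[x]_r:=2^{-r}\lfloor2^rx\rfloor$.

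\subsection{Schottky groups}
The facts quoted in this subsection and the next can be found in \cite[\S2]{BD} and \cite[\S2]{LS}. The group $\Gamma$ is given by a finite alphabet $\mathcal A$ with an involution $a\mapsto\overline a$, disjoint compact intervals $I_a\subset\R$, and generators $\gamma_a=\gamma_{\overline a}^{-1}\in\mathrm{SL}_2(\R)$. The map $\gamma_a$ sends the complement of the interior of $I_{\overline a}$ in $\R\cup\{\infty\}$ onto $I_a$.

Words are always reduced, and $\ba\to\bb$ means that the concatenation $\ba\bb$ is reduced. For $\ba=a_1\cdots a_n$ put
\[
\gamma_\ba=\gamma_{a_1}\cdots\gamma_{a_n},\qquad I_\ba=\gamma_{a_1\cdots a_{n-1}}(I_{a_n}),\qquad J_\ba=\bigcup_{b\in\mathcal A,\ \ba\to b}I_b,\qquad\overline\ba=\overline{a_n}\cdots\overline{a_1}.
\]
Let $c_\ba$ be the lower left entry of $\gamma_\ba$, and set
\[
x_\ba=\gamma_\ba(\infty)\in I_\ba,\qquad y_\ba=\gamma_\ba^{-1}(\infty)=x_{\overline\ba},\qquad\rho_\ba=c_\ba^{-2}=\rho_{\overline\ba}.
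\]
Direct computation gives, for $\ba\to\bb$,
\begin{equation}\label{eq:mobius}
\gamma_\ba(x)=x_\ba-\frac{\rho_\ba}{x-y_\ba},\qquad\gamma_\ba'(x)=\frac{\rho_\ba}{(x-y_\ba)^2},\qquad\rho_{\ba\bb}=\frac{\rho_\ba\rho_\bb}{(x_\bb-y_\ba)^2}.
\end{equation}
Since $y_\ba\in I_{\overline{a_n}}$, we have $|x-y_\ba|\asymp1$ on $J_\ba$. Therefore
\begin{equation}\label{eq:distortion}
|I_\ba|\asymp\rho_\ba,\qquad\rho_{\ba\bb}\asymp\rho_\ba\rho_\bb,\qquad|x_{\ba\bb}-x_\ba|\lesssim\rho_\ba,\qquad|y_{\ba\bb}-y_\bb|\lesssim\rho_\bb .
\end{equation}
Moreover $\rho_\ba$ decays exponentially with the length of $\ba$. So a word has only $O(1)$ prefixes or suffixes for which $\rho$ has a given order of magnitude.

\subsection{Patterson-Sullivan measure and stopping times}
We take $\mu$ to be based at $i\in\mathbb H^2$, and work with $d\lambda=(1+x^2)^\delta d\mu$. This measure satisfies $\lambda(I_\ba)\asymp\rho_\ba^\delta$, $\lambda(I)\lesssim|I|^\delta$ for all intervals $I$, and
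\begin{equation}\label{eq:conformal}
\int_{I_\ba}f\,d\lambda=\int_{J_\ba}f(\gamma_\ba(x))\gamma_\ba'(x)^\delta\,d\lambda(x).
\end{equation}

For $n\ge0$, let $\W_n$ consist of the non-empty words $\ba$ that are minimal, for the prefix order, with $|I_\ba|\le2^{-n}$. Every infinite word has exactly one prefix in $\W_n$. We have $\rho_\ba\asymp2^{-n}$ on $\W_n$, and $\#\W_n\asymp2^{\delta n}$. The cylinders with $\rho_\ba\asymp2^{-n}$ have bounded overlap. Comparing measures, we get for every interval $I$ with $|I|\ge2^{-n}$
\begin{equation}\label{eq:count}
\#\{\ba:\rho_\ba\asymp2^{-n},\ x_\ba\in I\}+\#\{\ba:\rho_\ba\asymp2^{-n},\ y_\ba\in I\}\lesssim(2^n|I|)^\delta,
\end{equation}
the second count being the first applied to $\overline\ba$.

Let $\lambda_\ba$ be the image of $\lambda|_{I_\ba}/\lambda(I_\ba)$ under $x\mapsto(x-x_\ba)/\rho_\ba$. These probability measures have uniformly bounded supports, and $\lambda_\ba(I)\lesssim|I|^\delta$. If a family of cylinders $I_\bw$ partitions $\Lambda_\Gamma\cap I_\bc$, then
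\begin{equation}\label{eq:split}
|\widehat\lambda_\bc(\xi)|\lesssim\sum_\bw(\rho_\bw/\rho_\bc)^\delta\,|\widehat\lambda_\bw(\xi\rho_\bw/\rho_\bc)|.
\end{equation}
By \eqref{eq:mobius} and \eqref{eq:conformal}, $\lambda_\bw$ is the normalised image of $|x-y_\bw|^{-2\delta}\lambda|_{J_\bw}$ under $x\mapsto-1/(x-y_\bw)$. So \eqref{eq:distortion} gives
\begin{equation}\label{eq:suffix}
\widehat\lambda_\bw(t)=\widehat\lambda_\bs(t)+O\big((1+|t|)\rho_\bs\big)\qquad\text{if $\bs$ is a suffix of $\bw$.}
\end{equation}

\subsection{Fourier transforms and entropy}
Let $\nu$ be a finite positive measure on $\R$ and let $R\ge1$. We use two standard inequalities. The first is
\begin{equation}\label{eq:esseen}
\sup_{|I|=1/R}\nu(I)\lesssim\frac1R\int_{-R}^R|\widehat\nu(t)|\,dt .
\end{equation}
The second holds for every interval $J$ of length $R$, with a constant depending on a bound for the support of $\nu$:
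\begin{equation}\label{eq:L2}
\sum_{i\in\Z\cap J}\ \sup_{[i,i+1]}|\widehat\nu|^2\lesssim R\,(\nu\times\nu)\{|x-x'|\le1/R\}.
\end{equation}
Both follow by integrating against a Fej\'er kernel. For \eqref{eq:L2} one first bounds each supremum by the integral of $|\widehat\nu|^2+|\widehat\nu'|^2$.

We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information, and identify discrete random variables with the partitions they generate. If $U$ determines $V$ up to $N$ choices, then $H(V|U)\le\log N$.

\subsection{A trichotomy for projections}

\begin{defn}
A \emph{projection datum} with constant $C_0$ consists of random variables $A,B,\theta$ with values in $[-C_0,C_0]$, increasingly fine finite partitions $\cX_0,\cX_1,\dots$ of the probability space, and $\cX_u$-measurable variables $\theta_u$ with $|\theta-\theta_u|\le C_02^{-u}$. No independence is assumed.
\end{defn}

For integers $u,k\ge0$ put
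\[
\pi_u=A+\theta_uB,\qquad X_u=2^u(\theta-\theta_u),\qquad Y_k=2^k(B-[B]_k).
\]
Given integers $\ell\ge j\ge1$ and $\varepsilon>0$, let
\[
\cH_{u,k}=\big(\cX_u,\ [B]_k,\ [\pi_u]_{u+k-\ell}\big),\qquad V_{u,k}=[\pi_u]_{u+k-\ell+j}.
\]
We call an atom $h$ of $\cH_{u,k}$
\begin{itemize}
\item \emph{flat} if $H(V_{u,k}|h)\ge j-1$,
\item \emph{$X$-rigid} if $\Var(X_u|h)\le\varepsilon$,
\item \emph{$Y$-rigid} if $\Var(Y_k|h)\le\varepsilon$.
\end{itemize}
Let $\err(u,k)$ be the total probability of the atoms that have none of these properties.

\begin{lem}\label{lem:tri}
Given $C_0$, $j$ and $\varepsilon$, there are $\ell\ge j$ and $T_0$ such that the following holds. For every projection datum with constant $C_0$ and every $T\ge T_0$, one can add a constant $\omega\in[0,1]$ to $A$ so that
\[
\sum_{0\le u,k\le T}\err(u,k)\le\varepsilon T^2 .
\]
\end{lem}

\begin{proof}
Add to $A$ an independent uniform $\omega\in[0,1]$, and include $\omega$ in every $\sigma$-algebra below. It is enough to prove the bound on average over $\omega$. Put $L=\lceil\log T\rceil$. We may ignore the pairs with $\min(u,k)<L$. In this proof, constants in $O(\cdot)$ depend only on $C_0$. We write $o(1)$ for a quantity whose absolute value, averaged over $L\le u,k\le T$, tends to zero as $T\to\infty$, uniformly in the datum, with $C_0,j,\ell,\varepsilon$ fixed. A bounded variable is \emph{almost measurable} for a $\sigma$-algebra if it is within $o(1)$ in $L^1$ of a bounded measurable one. Here the bounds may depend on $\ell$.

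\emph{Two martingales.} Let $\cF_{u,k}$ and $\cF'_{u,k}$ be generated by
\[
\big(\cX_u,[B]_k,[\pi_u]_{u+k}\big)\qquad\text{and}\qquad\big(\cX_u,[B]_k,[A+\theta(B-[B]_k)]_{u+k}\big)
\]
respectively. The first increases with $k$ and the second with $u$. Fix $u,k$ and write
\[
X=X_u,\quad Y=Y_k,\quad Z=2^{u+k}\pi_u,\quad\cH=\cH_{u,k},\quad\cF_\pm=\cF_{u,k\pm L},\quad\cF'_\pm=\cF'_{u\pm L,k}.
\]
A variable $W\in\{X,X^2\}$ does not depend on $k$. By orthogonality of martingale increments, $\sum_k\|\E(W|\cF_+)-\E(W|\cF_-)\|_2^2=O(L)$. Hence
\begin{equation}\label{eq:M1}
\E[W\Phi]=\E[\E(W|\cF_-)\Phi]+o(1)\quad\text{if $W\in\{X,X^2\}$ and $\Phi$ is almost $\cF_+$-measurable.}
\end{equation}
Summing over $u$ instead,
\begin{equation}\label{eq:M2}
\E[W\Phi]=\E[\E(W|\cF'_-)\Phi]+o(1)\quad\text{if $W\in\{Y,Y^2\}$ and $\Phi$ is almost $\cF'_+$-measurable.}
\end{equation}

Let $\cG$ be generated by $(\cX_u,[B]_k)$. We have
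\[
2^{u+k}\big(A+\theta(B-[B]_k)\big)=Z+XY-Z_0,
\]
where $Z_0=2^{u+k}\theta_u[B]_k$ is $\cG$-measurable. Each of $\cF_+,\cF'_+,\cH$ contains $\cG$. Moreover $\cF_+$ determines $Y$ and $Z$ to within $O(2^{-L})$, and $\cF'_+$ determines $X$ and $Z+XY$ to within $O(2^{-L})$.

Both $\cF_-$ and $\cF'_-$ are determined by $\cG$ and the two integers $\lfloor2^{-L}Z\rfloor$ and $\lfloor2^{-L}(Z+XY-Z_0)\rfloor$. Because of the random shift $\omega$, these integers can be recovered from $\cG$ and any approximation of $Z$ to within $O(2^\ell)$, outside an event of probability $O(2^{\ell-L})$. So every bounded $\cF_-\vee\cF'_-$-measurable variable is almost measurable for each of $\cF_+$, $\cF'_+$ and $\cH$. This applies to
\[
\overline X=\E(X|\cF_-),\quad v_X=\Var(X|\cF_-),\quad\overline Y=\E(Y|\cF'_-),\quad v_Y=\Var(Y|\cF'_-).
\]

\emph{A test function.} We define a random function $\psi:\R\to\R$ that is measurable with respect to $\cG$. Cut each interval $2^\ell[i,i+1)$ into $2^j$ equal parts. Let $q_t$ be the probability that $Z$ lies in the $t$-th part, given $\cG$ and given that $Z$ lies in the interval. (Take $q_t=2^{-j}$ if the interval has conditional probability zero.) Put $s_t=\operatorname{sign}(q_t-2^{-j})$. Let $\psi$ be continuous, vanish on $2^\ell\Z$, and have slope $s_t-2^{-j}\sum_{t'}s_{t'}$ on the $t$-th part. Then $|\psi'|\le2$, $|\psi|\le2^{\ell+1}$, and
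\[
\E(\psi'(Z)|\cH)=\beta,\qquad\text{where }\beta:=\sum_t|q_t-2^{-j}|
\]
is computed on the interval containing $Z$. On an atom that is not flat, $\beta\ge\beta_j$ for some $\beta_j>0$ depending only on $j$.

\emph{The commutator.} By \eqref{eq:M1} and \eqref{eq:M2} respectively,
\[
\E\big[(X-\overline X)(Y-\overline Y)\psi(Z)\big]=o(1),\qquad\E\big[(X-\overline X)(Y-\overline Y)\psi(Z+XY)\big]=o(1).
\]
The difference $\psi(Z+XY)-\psi(Z)$ is always $O(1)$. Outside an event of probability $O(2^{j-\ell})$, the points $Z$ and $Z+XY$ lie in the same part. Then this difference equals $XY\psi'(Z)$, and $\psi'(Z)=\psi'(Z+XY)$. Subtracting the two estimates gives
\[
\E\big[(X^2-X\overline X)(Y^2-Y\overline Y)\psi'(Z)\big]=O(2^{j-\ell})+o(1).
\]
By \eqref{eq:M1} we may replace the first factor by $v_X$. Next we replace $\psi'(Z)$ by $\psi'(Z+XY)$, which is almost $\cF'_+$-measurable. By \eqref{eq:M2} we may then replace the second factor by $v_Y$. Finally we return to $\psi'(Z)$ and condition on $\cH$. The result is
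\begin{equation}\label{eq:triple}
\E[v_Xv_Y\beta]=O(2^{j-\ell})+o(1).
\end{equation}

Let $\chi$ be the indicator of $\{v_X\le\varepsilon^2/4\}$. Since $\chi$ and $\overline X$ are almost $\cH$-measurable,
\[
\E[\chi\Var(X|\cH)]\le\E[\chi(X-\overline X)^2]+o(1)\le\varepsilon^2/4+o(1).
\]
So the probability that $v_X\le\varepsilon^2/4$ while the atom is not $X$-rigid is at most $\varepsilon/4+o(1)$. The same holds for $Y$. Together with \eqref{eq:triple} and Markov's inequality, this gives
\[
\E_\omega\err(u,k)\le\varepsilon/2+O(\varepsilon^{-4}\beta_j^{-1}2^{j-\ell})+o(1).
\]
Now take $\ell$ large, and then $T$ large.
\end{proof}

\section{Proof}

\subsection{Reduction of the first exponent to a pair correlation bound}

The next lemma says that the triples counted in it are hardly more numerous than the diagonal ones, where $\ba=\ba'$.

\begin{lem}[Pair correlation]\label{lem:pair}
Let $f:\bigcup_aI_a\to[1/K,K]$ be $K$-Lipschitz. Let $n\ge1$ and $r=\lceil\delta n\rceil$. For every $\eta>0$, the number of triples $(\ba,\ba',\bb)\in\W_n\times\W_n\times\W_r$ with $\ba\to\bb$, $\ba'\to\bb$ and
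\[
|f(x_\ba)\gamma_\ba'(x_\bb)-f(x_{\ba'})\gamma_{\ba'}'(x_\bb)|\le K2^{-n-r}
\]
is at most $C(\Gamma,K,\eta)\,2^{\delta(n+r)+\eta n}$.
\end{lem}

We postpone the proof to the next subsection.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\sigma<\frac{\delta^2}{2(2\delta+1)}$]
Let $|\xi|$ be large. Choose $n$ and $r=\lceil\delta n\rceil$ with $|\xi|\asymp2^{n+2r}$. After absorbing $(1+x^2)^{-\delta}$ into $g$, formula \eqref{eq:conformal} shows that the integral in the theorem equals
\[
\mathcal I=\sum_{\substack{\ba\in\W_n,\ \bb\in\W_r\\\ba\to\bb}}\int_{I_\bb}e\big(-\xi\varphi(\gamma_\ba x)\big)g(\gamma_\ba x)\gamma_\ba'(x)^\delta\,d\lambda(x).
\]
Substitute $x=x_\bb+\rho_\bb z$. By \eqref{eq:mobius} and \eqref{eq:distortion}, the derivative of $\xi\varphi(\gamma_\ba x)$ in $z$ is $t_{\ba,\bb}+O(1)$, where
\[
t_{\ba,\bb}=\xi\rho_\bb\varphi'(x_\ba)\gamma_\ba'(x_\bb)=O(2^r).
\]
So each term has the form $2^{-\delta(n+r)}\int e(-t_{\ba,\bb}z)G(z)\,d\lambda_\bb(z)$ with $\|G\|_{C^1}\lesssim1$. Extend $G$ to a compactly supported function with $\int|\widehat G(s)|^2(1+s^2)\,ds\lesssim1$. By Fourier inversion and Cauchy-Schwarz, the last integral against $\lambda_\bb$ is $O(\Theta_\bb(\lfloor t_{\ba,\bb}\rfloor))$, where
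\[
\Theta_\bb(i)^2=\int|\widehat\lambda_\bb(i+s)|^2\frac{ds}{1+s^2}.
\]
By \eqref{eq:L2},
\[
\sum_\bb\sum_{|i|\lesssim2^r}\Theta_\bb(i)^2\lesssim2^{\delta r}2^{(1-\delta)r}=2^r.
\]
Let $N_\bb(i)$ be the number of $\ba$ with $\lfloor t_{\ba,\bb}\rfloor=i$. Apply Lemma \ref{lem:pair} to $f=\max(|\varphi'|,1/(2K))$, with a larger value of $K$. For large $n$ we have $f(x_\ba)=|\varphi'(x_\ba)|$, so $\sum_{\bb,i}N_\bb(i)^2\lesssim_\eta2^{\delta(n+r)+\eta n}$. By Cauchy-Schwarz,
\[
|\mathcal I|\lesssim2^{-\delta(n+r)}\sum_{\bb,i}N_\bb(i)\Theta_\bb(i)\lesssim_\eta2^{(r-\delta n-\delta r+\eta n)/2}\lesssim2^{(\eta-\delta^2)n/2}.
\]
Since $|\xi|\asymp2^{(2\delta+1)n}$ and $\eta$ is arbitrary, this is the required bound.
\end{proof}

\subsection{Proof of the pair correlation bound}

Give each pair $(\ba,\bb)\in\W_n\times\W_r$ with $\ba\to\bb$ the \emph{label}
\[
\big(\bb,\ [2^nf(x_\ba)\gamma_\ba'(x_\bb)]_r\big).
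\]
Up to a constant, the number of triples is at most the sum of the squares of the multiplicities of the labels. Let $\Omega$ be the set of pairs whose label has multiplicity in $[M,2M)$. There are $O(n)$ dyadic values of $M$. It therefore suffices to prove, for $\Omega\neq\varnothing$, every large $j$ and all $n$ large in terms of $j$, that
\begin{equation}\label{eq:goal}
\log(M\,\#\Omega)\le\delta(n+r)+O(n/j).
\end{equation}
No implied constant in this subsection depends on $j$, or on the number $\ell$ below.

Choose $(\ba,\bb)$ uniformly in $\Omega$, and extend $\ba\bb$ by some fixed rule to an infinite word $\bw$, with limit point $x\in\Lambda_\Gamma$. Let $\bw_m$ be the prefix of $\bw$ in $\W_m$, and write $\bw_m=\bw_p\bw_{p,m}$ for $p\le m$. Define
\[
Z_m=2^mf(x_{\bw_m})\rho_{\bw_m}\asymp1,\qquad\Sigma(p,m,t)=H(\bw_{p,m},[Z_m]_t),\qquad\Delta(m)=\delta m-H(\bw_m).
\]
Then $\Delta(m)\ge-O(1)$, and for $m'\ge m$
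\[
\Delta(m')-\Delta(m)=\delta(m'-m)-H(\bw_{m'}|\bw_m)\ge-O(1).
\]

\emph{Step 1: adding letters on the right.} The word $\bw_{p,m'}$ determines the pair $(\bw_{p,m},\bw_{m,m'})$ up to $O(1)$ choices. By \eqref{eq:mobius} and \eqref{eq:distortion}, this pair determines $Z_{m'}/Z_m$ to within $O(2^{p-m})$. Also $(\bw_{p,m},Z_m)$ is a function of $\bw_m$. So for $p\le m\le m'$ and $0\le t\le m-p$,
\begin{equation}\label{eq:extend}
\Sigma(p,m',t)\ge\Sigma(p,m,t)+\delta(m'-m)-\big(\Delta(m')-\Delta(m)\big)-O(1).
\end{equation}

\emph{Step 2: exchanging letters on the left for digits.} For each $s$ we define a projection datum by
\[
B=Z_s^{-1/2},\qquad A=-y_{\bw_s}B,\qquad\theta=\gamma_{\bw_s}^{-1}(x).
\]
The partition $\cX_u$ records the word $\bc\in\W_u$ with $\theta\in I_\bc$, and $\theta_u=x_\bc$.

Let $p<s<m$, with $u=m-s$ and $k=s-p$ large, and suppose $k\le t\le\min(m-p,s)$. We claim that
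\begin{equation}\label{eq:dictionary}
(\cX_u,[B]_k,[\pi_u]_t)\ \text{ and }\ (\bw_{p,m},[Z_m]_t)\ \text{ determine each other up to $O(1)$ choices.}
\end{equation}
Indeed, by \eqref{eq:count} this relation holds between $\cX_u$ and $\bw_{s,m}$, and between $[y_{\bw_s}]_k$ and $\bw_{p,s}$. Put $\theta'=x_{\bw_{s,m}}$. By \eqref{eq:mobius},
\[
\pi_u=B(\theta_u-y_{\bw_s}),\qquad Z_m=2^u\rho_{\bw_{s,m}}\big(B(\theta'-y_{\bw_s})\big)^{-2}\big(1+O(2^{-s})\big).
\]
Since $t\ge k$, either of the two variables in \eqref{eq:dictionary} therefore gives both $B$ and $y_{\bw_s}$ to within $O(2^{-k})$, up to $O(1)$ choices. It then gives the difference $B(\theta'-y_{\bw_s})-\pi_u=B(\theta'-\theta_u)$ to within $O(2^{-u-k})=O(2^{-t})$. The claim follows. It is not affected by adding a constant to $A$.

Put $n_0=\lfloor n/j\rfloor$ and $j'=\lceil\delta j\rceil\le j$. Apply Lemma \ref{lem:tri}, with $\varepsilon=8^{-j}$ and $T=3n$, to the datum of each multiple $s\le3n$ of $n_0$. Consider a pair $(p,m)$ with $p\ge2n_0$ and $p+2n_0\le m\le3n$. Let $s$ be the largest multiple of $n_0$ with $s\le m-\ell-j$. Put
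\[
u=m-s,\qquad k=s-p,\qquad t=m-p-\ell,\qquad\Err(p,m)=\err(u,k).
\]
There are $O(j)$ values of $s$, so
\begin{equation}\label{eq:Err}
\sum_{p,m}\Err(p,m)\lesssim j8^{-j}n^2 .
\end{equation}
For large $n$ we have $k\ge n_0/2$, $s\ge m-p$ and $t\ge k+j$. Thus \eqref{eq:dictionary} applies to each of $(p,m,t)$, $(p,m,t+j')$ and $(p-j,m,t)$.

Let $h$ be an atom of $\cH_{u,k}$. By \eqref{eq:count} and \eqref{eq:dictionary}, both $[B]_{k+j}$ and $\cX_{u+j}$ take $O(2^{\delta j})$ values on $h$. If $h$ is $Y$-rigid, Chebyshev's inequality confines $[B]_{k+j}$ to $O(1)$ values outside an event of conditional probability $2^{-j}$, so $H([B]_{k+j}|h)=O(1)$. In the same way, $H(\cX_{u+j}|h)=O(1)$ if $h$ is $X$-rigid. If $h$ is flat, then $H([\pi_u]_{t+j'}|h)\ge j'-1$. In each of the three cases,
\[
H([B]_{k+j}|h)\le H([\pi_u]_{t+j'}|h)+\big(\delta j-H(\cX_{u+j}|h)\big)+O(1).
\]
On the remaining atoms this holds with $j$ added to the right-hand side. Now average over $h$. The word $\bw_m$ determines $\cH_{u,k}$ up to $O(1)$ choices, so $H(\cX_{u+j}|\cH_{u,k})\ge H(\bw_{m+j}|\bw_m)-O(1)$. Using \eqref{eq:dictionary} we obtain
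\begin{equation}\label{eq:trade}
\Sigma(p-j,m,t)\le\Sigma(p,m,t+j')+\Delta(m+j)-\Delta(m)+j\Err(p,m)+O(1).
\end{equation}

\emph{Step 3: iteration.} For an integer $m_0\in[4n_0,5n_0)$ put
\[
p_i=2n_0+ij,\qquad m_i=m_0+i(j+j'),\qquad t_i=m_i-p_i-\ell,
\]
and let $q$ be the last index with $p_q\le n$. Different values of $m_0$ give disjoint sets of pairs $(p_i,m_i)$. By \eqref{eq:Err} we can therefore choose $m_0$ with $j\sum_{i\le q}\Err(p_i,m_i)\lesssim j^38^{-j}n\le n/j$.

Let $\Sigma_i=\Sigma(p_i,m_i,t_{i+1})$, and note that $t_{i+1}=t_i+j'\le m_i-p_i$. Apply \eqref{eq:extend} to pass from $m_i$ to $m_{i+1}$, and then \eqref{eq:trade} at $(p_{i+1},m_{i+1})$. Since $\Delta(m_{i+1}+j)\le\Delta(m_{i+2})+O(1)$, we get
\[
\Sigma_{i+1}\ge\Sigma_i+\delta(j+j')-\big(\Delta(m_{i+2})-\Delta(m_i)\big)-j\Err(p_{i+1},m_{i+1})-O(1).
\]
We have $q(j+j')=n+r+O(n/j)$. Summing over $i<q$ gives
\[
\Sigma_q\ge\delta(n+r)-\Delta(m_q)-\Delta(m_{q+1})-O(n/j).
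\]

For large $n$ we have $m_q-(n+r)\asymp n/j$. So $\bw_{m_q}$ determines $(\ba,\bb)$, and both $\Delta(m_q)$ and $\Delta(m_{q+1})$ equal $\delta(n+r)-\log\#\Omega+O(n/j)$. Next, $\bw_{p_q,m_q}$ is obtained by extending $\bb$ on both sides in one of $2^{O(n/j)}$ ways. Given this extension, the label determines $Z_{m_q}$ to within $O(2^{-r})$, by \eqref{eq:mobius}. As $t_{q+1}=r+O(n/j)$, it follows that
\[
\Sigma_q\le H(\text{label})+O(n/j)\le\log(\#\Omega/M)+O(n/j).
\]
Comparing the two bounds for $\Sigma_q$ gives \eqref{eq:goal}. This proves Lemma \ref{lem:pair}.\qed

\subsection{Reduction of the second exponent to a large values bound}\label{sec:second}

Let $T$ and $m$ be positive integers. Given any word $\bs$ and a word $\bs'\in\W_{2T}$, put
\[
D(\bu)=\frac{\rho_{\bs\bu\bs'}}{\rho_\bs\rho_{\bs'}}\asymp\rho_\bu\qquad\text{for }\bs\to\bu\to\bs'.
\]
The \emph{short measure} and the \emph{long measure} attached to $\bs,\bs'$ are, respectively,
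\[
c_1\sum_{\substack{\bv,\bb\in\W_T\\\bs\to\bv\to\bb\to\bs'}}D(\bv\bb)^\delta\,\boldsymbol\delta_{c_12^{2T}D(\bv\bb)}\qquad\text{and}\qquad c_1\sum_{\substack{\bu\in\W_{mT}\\\bs\to\bu\to\bs'}}D(\bu)^\delta\,\boldsymbol\delta_{c_12^{mT}D(\bu)} .
\]
Here $\boldsymbol\delta$ is a Dirac mass. We choose $c_1=c_1(\Gamma)>0$ so small that these measures have mass at most $1$ and are supported in a fixed compact subset of $(0,\frac14]$. The \emph{product} $\nu\boxtimes\nu'$ of two measures is the image of $\nu\times\nu'$ under multiplication. For a continuous function $\Phi$ and $\kappa>0$, let
\[
\cN(\Phi,\kappa)=\#\Big\{i\in\Z\cap[-2^T,2^T):\ \sup_{[i,i+1]}|\Phi|\ge2^{-\kappa T}\Big\}.
\]

\begin{lem}[Large values]\label{lem:large}
Suppose $\delta\le10^{-6}$. Let $m=\lceil\delta^{-1/2}\rceil$ and $\kappa=10^{-11}m\delta$. If $\nu$ is a product of one long measure and $2m$ short measures, then $\cN(\widehat\nu,\kappa)\lesssim2^{2T/5}$.
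\end{lem}

This is proved in the two remaining subsections. We first show that it completes the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\sigma<10^{-27}\delta^{3/2}$]
If $\delta>10^{-6}$, the first exponent is the larger one. So assume $\delta\le10^{-6}$. Let $m,\kappa$ be as in Lemma \ref{lem:large}, and put $k=\lceil1/\kappa\rceil\le2\cdot10^{11}\delta^{-1/2}$.

Let $\nu,\nu'$ be two measures as in that lemma. Then
\[
\sum_{-2^T\le i<2^T}\ \sup_{[i,i+1]}|\widehat\nu|^{2k}\le\cN(\widehat\nu,\kappa)+2^{T+1-2k\kappa T}\lesssim2^{2T/5},
\]
and likewise for $\nu'$. Let $\nu''$ be the positive measure with Fourier transform $|\widehat{\nu'}|^{2k}$. It has mass at most $1$ and is supported in $[-k,k]$. For $1\le|t|\le2^T/k$, two applications of H\"older's inequality, followed by \eqref{eq:esseen} for $\nu''$, give
\[
|\widehat{\nu\boxtimes\nu'}(t)|^{4k^2}\le\Big|\int\widehat\nu(ty)\,d\nu''(y)\Big|^{2k}\le\int|\widehat\nu(ty)|^{2k}\,d\nu''(y)\lesssim\frac{2^{2T/5}}{|t|}\,2^{2T/5}.
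\]
Hence
\begin{equation}\label{eq:bilinear}
|\widehat{\nu\boxtimes\nu'}(t)|\lesssim2^{-T/(40k^2)}\qquad\text{for }2^{9T/10}\le|t|\le2^T/k .
\end{equation}

Now fix a word $\bc=\bs_0$ and put $q=4m+2$. Partition $\Lambda_\Gamma\cap I_\bc$ by the cylinders of the words
\[
\bw=\bs_0\bu_1\bs_1\cdots\bu_q\bs_q,
\]
where $\bs_1,\dots,\bs_q\in\W_{2T}$, $\bu_1,\bu_2\in\W_{mT}$, and each other $\bu_i$ is a concatenation of two words of $\W_T$. Let $D_i$ be the function $D$ attached to $\bs_{i-1},\bs_i$. By \eqref{eq:mobius} and \eqref{eq:distortion},
\[
\rho_\bw/\rho_\bc=\big(1+O(2^{-2T})\big)\prod_{i=1}^q\rho_{\bs_i}D_i(\bu_i)\asymp2^{-(18m+4)T}.
\]
Given a large $|\xi|$, choose $T$ so that $|\xi|2^{-(18m+5)T}$ is bounded below and smaller than a suitable constant depending on $\Gamma$. Apply \eqref{eq:split} and \eqref{eq:suffix}, summing first over the $\bu_i$. Since $\sum_{\bs\in\W_{2T}}\rho_\bs^\delta\lesssim1$, we get
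\[
|\widehat\lambda_\bc(\xi)|\lesssim2^{-T}+\max_{\bs_1,\dots,\bs_q}\int|\widehat\lambda_{\bs_q}(\zeta F)|\,d(\nu\boxtimes\nu')(F).
\]
Here $\nu,\nu'$ and $\zeta$ depend on the $\bs_i$. The measures $\nu,\nu'$ are as in Lemma \ref{lem:large}, and $|\zeta|\asymp2^T$. By the choice of $T$, we have $|\zeta(z-z')|\le2^T/k$ for $z,z'$ in the support of $\lambda_{\bs_q}$. By Cauchy-Schwarz, the square of the last integral is at most
\[
\iint|\widehat{\nu\boxtimes\nu'}(\zeta(z-z'))|\,d\lambda_{\bs_q}(z)\,d\lambda_{\bs_q}(z')\lesssim2^{-\delta T/10}+2^{-T/(40k^2)}.
\]
The first term accounts for $|\zeta(z-z')|<2^{9T/10}$, and the second comes from \eqref{eq:bilinear}. As $18m+5\le19\delta^{-1/2}$, we conclude that, uniformly in $\bc$,
\begin{equation}\label{eq:linear}
|\widehat\lambda_\bc(\xi)|\lesssim|\xi|^{-10^{-26}\delta^{3/2}}.
\end{equation}

For general $\varphi$ and $g$, split the integral over the cylinders of $\W_n$, where $2^n\asymp|\xi|^{2/3}$. On each of them, replace $\varphi$ by an affine function and the amplitude by a constant. The total error is $O(|\xi|^{-1/3})$. Then apply \eqref{eq:linear} at a frequency of size $\asymp|\xi|^{1/3}$.
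\end{proof}

\subsection{A projection estimate}

Write $|E|_T$ for the least number of intervals of length $2^{-T}$ needed to cover $E$. The next lemma says that a projection with sparse image is nearly injective. What matters for us is that the exponent $\alpha/100$ in its last hypothesis is linear in $\alpha$.

\begin{lem}\label{lem:proj}
Let $0<\alpha\le1/100$, and let $T$ be large in terms of $\alpha$ and $C_0$. Consider a projection datum with constant $C_0$ in which $A$ and $B$ are uniform on a $2^{-T}$-separated set $S$, and are independent of each other and of $(\theta,(\cX_u)_u)$. Assume that
\begin{equation}\label{eq:spread}
\PP(\theta\in I\,|\,\cX_u)\le C_02^{-\alpha j}\qquad\text{whenever }u\ge T/50,\ \ 1\le j\le T/100,\ \ |I|=2^{-u-j}.
\end{equation}
Let $E\subset\R$ be a set depending only on the atom of $\cX_{2T}$. Assume that $|E|_T\le M$, and that
\begin{equation}\label{eq:sparse}
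|E\cap I|_T\le C_02^{T/100-\alpha T}\qquad\text{for all intervals $I$ of length }2^{-99T/100}.
\end{equation}
If $\PP(A+\theta B\in E)\ge2^{-\alpha T/100}$, then $(\#S)^2\le2^{T/5}M$.
\end{lem}

\begin{proof}
Suppose that $(\#S)^2>2^{T/5}M$. Put $\pi=A+\theta B$, $\cX=\cX_{2T}$ and $\QQ=\PP(\,\cdot\,|\,\pi\in E)$, so that $\QQ\le2^{\alpha T/100}\PP$. All expectations and entropies below refer to $\QQ$, and implied constants depend only on $C_0$. Since $\cX$ and $(A,B)$ are independent under $\PP$, their mutual information under $\QQ$ is at most the relative entropy of $\QQ$ with respect to $\PP$. Thus
\begin{equation}\label{eq:info}
I(\cX;A,B)\le\alpha T/100 .
\end{equation}
Choose $j$ large in terms of $\alpha$ and $C_0$, and then $\varepsilon$ small. Apply Lemma \ref{lem:tri} under $\QQ$, with $2T$ in place of $T$, and translate $E$ by the same constant as $A$.

Let $r$ run through $T-j,T-2j,\dots,r_0$, where $r_0$ is the first of these numbers that is at most $99T/100$. For $0\le k\le19T/20$ put $u=r+\ell-k$. Then $T/50\le u\le2T-j$, the partition $\cH_{u,k}$ records $[\pi_u]_r$, and $V_{u,k}=[\pi_u]_{r+j}$. Since $\ell\ge j$,
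\begin{equation}\label{eq:offset}
\text{$\cX$ and $[B]_k$ determine $\pi-\pi_u=(\theta-\theta_u)B$ to within $O(2^{-r-j})$.}
\end{equation}
Say that $X$ is \emph{predicted} at $(r,k)$ if $|X_u-\E(X_u|\cH_{u,k})|\le2^{-j}$, and similarly for $Y$. On atoms that are null for $\QQ$ we take these conditional expectations to be zero.

\emph{Step 1: $Y$ is often not predicted.} Fix $r$, $\theta$, the atom of $\cX$, and one of the intervals covering $E$. We count the pairs $(A,B)$ for which $\pi$ lies in this interval and $Y$ is predicted for all but at most $T/10$ values of $k$.

Some residue class modulo $j$ contains at most $T/(10j)$ of the exceptional values of $k$. The class and these values can be specified in $2^{O(T/j)}$ ways. Reveal $B$ along this class, $j$ digits at a time. By \eqref{eq:offset}, $[B]_k$ leaves $O(1)$ choices for the atom of $\cH_{u,k}$. So there are $O(1)$ choices for $[B]_{k+j}$ if $Y$ is predicted, and at most $2^j$ otherwise. The digits beyond position $19T/20$ contribute $O(2^{T/20})$ choices, and $B$ determines $A$ up to $O(1)$ choices.

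The count is therefore at most $2^{3T/20+O(T/j)}$. Hence the probability under $\QQ$ that $Y$ is predicted for all but at most $T/10$ values of $k$ is at most
\[
2^{\alpha T/100}M2^{3T/20+O(T/j)}(\#S)^{-2}\le2^{-T/25+O(T/j)}=o(1).
\]

\emph{Step 2: $X$ is rarely predicted.} Fix $r$, $A$ and $B$, and work under $\PP$. The prediction of $X_u$ is then $\cX_u$-measurable. If it succeeds, $\theta_{u+j}$ lies in an $\cX_u$-measurable interval of length $O(2^{-u-j})$. The latter event is $\cX_{u+j}$-measurable, and by \eqref{eq:spread} it has probability $O(2^{-\alpha j})$ given $\cX_u$. These bounds multiply along a residue class modulo $j$. By a union bound over the class and the set of positions, $X$ is predicted for at least $T/40$ values of $k$ with probability at most $2^{-\alpha T/40+O(T/j)}$. Under $\QQ$ this probability is $o(1)$.

Let $d_r$ be any random variables with values in $[0,j]$. By Steps 1 and 2, for each $r$, with probability $1-o(1)$ there are at least $T/20$ values of $k$ at which neither $X$ nor $Y$ is predicted. By Chebyshev's inequality, the probability that neither is predicted at $(r,k)$ and the atom is not flat is at most $\err(u,k)+4^j\varepsilon$. Let $\chi_{r,k}$ be the indicator of the union of the flat atoms. We obtain
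\begin{equation}\label{eq:manyflat}
\frac T{20}\sum_r\E d_r\le\sum_{r,k}\E[d_r\chi_{r,k}]+O(j4^j\varepsilon T^2)+o(T^2).
\end{equation}

\emph{Step 3: sparseness gives information.} Let $N_r$ be the number of dyadic intervals of length $2^{-T}$ that meet $E$ and lie in the dyadic interval of length $2^{-r}$ containing $\pi$. Take
\[
d_r=\max\{0,\log(2^jN_{r+j}/N_r)\}\in[0,j].
\]
Since $N_T=1$ almost surely, \eqref{eq:sparse} gives
\begin{equation}\label{eq:deficit}
\sum_rd_r\ge T-r_0-\log N_{r_0}\ge\alpha T-O(1).
\end{equation}
Fix an atom of $\cH_{u,k}\vee\cX$. By \eqref{eq:offset}, $\pi$ lies in $O(1)$ dyadic intervals of length $2^{-r}$, and $V_{u,k}$ and $[\pi]_{r+j}$ determine each other up to $O(1)$ choices. So on this atom $d_r\le\phi(V_{u,k})$, for a function $\phi$ with $\sum_v2^{\phi(v)}=O(2^j)$. Now use Gibbs' inequality $\E\phi(V)+H(V)\le\log\sum_v2^{\phi(v)}$. On a flat atom $h$ of $\cH_{u,k}$ it gives
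\[
\E(d_r|h)\le j-H(V_{u,k}|h,\cX)+O(1)\le I(V_{u,k};\cX|h)+O(1).
\]
Consequently
\begin{equation}\label{eq:flatinfo}
\E[d_r\chi_{r,k}]\le I(V_{u,k};\cX|\cH_{u,k})+O(1).
\end{equation}

\emph{Step 4: the information telescopes.} Fix $k$, omit it from the notation, and put
\[
\mathcal J(u)=H(\cX|\cH_u)-H(\cX|\cX_u,A,B).
\]
By \eqref{eq:info}, $0\le\mathcal J(u)\le I(\cX;A,B|\cX_u)\le\alpha T/100$. By the chain rule,
\[
H(\cX|\cH_u)=I(V_u;\cX|\cH_u)+H(\cX_{u+j}|\cH_u,V_u)+H(\cX|\cH_u,V_u,\cX_{u+j}).
\]
The second term is at least $H(\cX_{u+j}|\cX_u,A,B)$. The third is at least $H(\cX|\cH_{u+j})-O(1)$, because $\cH_{u+j}$ determines $(\cH_u,V_u,\cX_{u+j})$ up to $O(1)$ choices. Thus
\[
I(V_u;\cX|\cH_u)\le\mathcal J(u)-\mathcal J(u+j)+O(1).
\]
As $r$ varies, $u$ runs through a progression of step $j$. So \eqref{eq:flatinfo} gives $\sum_r\E[d_r\chi_{r,k}]\le\alpha T/100+O(T/j)$ for each $k$. Insert this and \eqref{eq:deficit} into \eqref{eq:manyflat}, and divide by $T^2$:
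\[
\frac\alpha{20}\le\frac\alpha{100}+O(1/j)+O(j4^j\varepsilon)+o(1).
\]
This is false for our choice of $j$, $\varepsilon$ and $T$.
\end{proof}

\subsection{Proof of the large values bound}

For the moment $\delta\in(0,1)$ and $m\ge1$ are arbitrary. Put $m'=\lceil m/2\rceil$. We say that $\mathrm N(m,\alpha)$ holds if
\[
\PP(q_1z_1+\dots+q_{m'}z_{m'}\in I)\lesssim|I|^\alpha
\]
for all intervals $I$, all real $q_i$ with $|q_i|\ge1$, and all independent $z_i$ with laws of the form $\lambda_{\bc_i}$. In this subsection constants may also depend on $m$, $\alpha$ and $\kappa$. Clearly $\mathrm N(1,\alpha)$ holds for $0<\alpha\le\delta$.

\begin{lem}\label{lem:double}
Assume $\mathrm N(m,\alpha)$, where $0<\alpha\le\min(m\delta,1/100)$, and let $0<\kappa\le\alpha/1000$. Let $\nu$ be a measure on $[-K,K]$ of mass at most $1$, with
\begin{equation}\label{eq:collision}
(\nu\times\nu)\{|x-x'|\le2^{-T/100}\}\le K2^{-2\alpha T}.
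\end{equation}
Let $\tau$ be a product of $m$ short measures, and put $\Phi(t)=\int|\widehat\nu(tF)|\,d\tau(F)$. Then for $T$ large in terms of $\Gamma,m,\alpha,\kappa,K$,
\[
\cN(\Phi,\kappa)^2\lesssim2^{T/5}\cN(\widehat\nu,3\kappa).
\]
\end{lem}

\begin{proof}
We may assume $\cN(\Phi,\kappa)>0$. Choose a $1$-separated set $S_0\subset[-2^T,2^T]$, with $\#S_0\ge\cN(\Phi,\kappa)/2$, on which $\Phi\ge2^{-\kappa T}$. Put
\[
E_0=\{|t|\le2^T:|\widehat\nu(t)|\ge2^{-3\kappa T}\}.
\]
By \eqref{eq:L2} and \eqref{eq:collision}, the part of $E_0$ in any interval of length $2^{T/100}$ is covered by $O(2^{T/100-\alpha T})$ unit intervals.

Let the $i$-th short measure be attached to $\bs_i,\bs_i'$. Then $\tau$ is a sum of point masses at points $F(\bv,\bb)$. These are indexed by the tuples $\bv,\bb\in\W_T^m$ that are \emph{admissible}, meaning that $\bs_i\to\bv_i\to\bb_i\to\bs_i'$ for all $i$. Each has weight $O((\#\W_T)^{-2m})$.

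Choose $t,t'\in S_0$ and $\bv,\bv',\bb\in\W_T^m$ uniformly and independently. Write $F=F(\bv,\bb)$ and $F'=F(\bv',\bb)$, and count inadmissible terms as zero. For fixed $\bb$ and suitable unimodular numbers $\zeta_{t,\bv}$, Cauchy-Schwarz gives
\[
\big(\E_{t,\bv}|\widehat\nu(tF)|\big)^2=\Big|\int\E_{t,\bv}\,\zeta_{t,\bv}\,e(-tFx)\,d\nu(x)\Big|^2\le\E_{t,t',\bv,\bv'}|\widehat\nu(tF-t'F')|.
\]
Average over $\bb$. It follows that the event
\begin{equation}\label{eq:event}
(\bv,\bb)\text{ and }(\bv',\bb)\text{ are admissible, and }tF-t'F'\in E_0
\end{equation}
has probability $\gtrsim2^{-2\kappa T}$.

Put $y_i=y_{\bs_i\bv_i}$ and $y_i'=y_{\bs_i\bv_i'}$. By \eqref{eq:distortion} and \eqref{eq:count}, the probability that $|y_i-y_i'|<2^{-T/100}$ for more than $m/2$ indices is $O(2^{-m\delta T/200})=O(2^{-5\kappa T})$. We can therefore fix $\bv,\bv'$ so that \eqref{eq:event} still has probability $\gtrsim2^{-2\kappa T}$ and, after renumbering,
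\[
|y_i-y_i'|\asymp2^{-u_i}\quad\text{with integers }0\le u_i\le T/100,\qquad1\le i\le m'.
\]
Keeping the same order of probability, we also fix $\bb_i$ for $i>m'$, and the first letter $a_i$ of $\bb_i$ for $i\le m'$.

For $i\le m'$ choose independent points $x_i$ with law $\lambda|_{I_{a_i}}/\lambda(I_{a_i})$, and let $\bb_i\in\W_T$ be the word with $x_i\in I_{\bb_i}$. This changes probabilities by a bounded factor only. By \eqref{eq:mobius},
\[
\rho_{\bs_i\bv_i\bb_i\bs_i'}=\rho_{\bs_i\bv_i}\rho_{\bb_i\bs_i'}(x_{\bb_i\bs_i'}-y_i)^{-2}.
\]
Hence, for a constant $c_2\asymp1$,
\[
-F'/F=\theta+O(2^{-T}),\qquad\text{where }\theta=-c_2\prod_{i\le m'}\Big(\frac{x_i-y_i}{x_i-y_i'}\Big)^2 .
\]
As a function of the $x_i$, this satisfies $|\partial_i\theta|\asymp2^{-u_i}$ and $|\partial_{i'}\partial_i\theta|\lesssim2^{-u_i}$.

Let $\cX_u$ record the words $\bc_i\in\W_{\max(u-u_i,0)}$ with $x_i\in I_{\bc_i}$, and let $\theta_u$ be the value of $\theta$ at the point $(x_{\bc_i})_i$. Then $|\theta-\theta_u|\lesssim2^{-u}$. For $u\ge T/50$, Taylor's formula gives
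\[
2^u(\theta-\theta_u)=\sum_{i\le m'}q_iz_i+O(2^{-T/100}),\qquad z_i=\frac{x_i-x_{\bc_i}}{\rho_{\bc_i}},\qquad|q_i|\asymp1.
\]
Given $\cX_u$, the $q_i$ are constants and the $z_i$ are independent with laws $\lambda_{\bc_i}$. So $\mathrm N(m,\alpha)$ implies \eqref{eq:spread}.

Finally take $S=2^{-T}S_0$, $A=2^{-T}t$ and $B=2^{-T}t'$. Let $E$ be the $O(2^{-T})$-neighbourhood of $2^{-T}F^{-1}E_0$ if $(\bv,\bb)$ is admissible, and empty otherwise. This set is determined by $\cX_{2T}$, satisfies \eqref{eq:sparse}, and has $|E|_T\lesssim\cN(\widehat\nu,3\kappa)$. The event \eqref{eq:event} implies $A+\theta B\in E$, and for large $T$ its probability exceeds $2^{-\alpha T/100}$. Lemma \ref{lem:proj} now gives the result.
\end{proof}

The case $m=1$ of this lemma supplies its own hypothesis for larger $m$.

\begin{lem}\label{lem:N}
If $m\le1/\delta$, then $\mathrm N(m,10^{-7}m\delta)$ holds.
\end{lem}

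\begin{proof}
Fix a word $\bc$ and a large $R$. Apply \eqref{eq:split} and \eqref{eq:suffix} to the words $\bc\bv\bb\bs'$ with $\bv,\bb\in\W_T$ and $\bs'\in\W_{2T}$. Put $\zeta_{\bs'}=\rho_{\bs'}/(c_12^{2T})\asymp2^{-4T}$. Choose $T$ so that $R\asymp2^{5T}$ and $\zeta_{\bs'}R\le2^T$ for all $\bs'$. Then
\[
|\widehat\lambda_\bc(\xi)|\lesssim2^{-T}+\sum_{\bs'}\rho_{\bs'}^\delta\,\Phi_{\bs'}(\zeta_{\bs'}\xi)\qquad\text{for }|\xi|\le R.
\]
Here $\Phi_{\bs'}$ is the function of Lemma \ref{lem:double} with $m=1$, $\nu=\lambda_{\bs'}$, and the short measure attached to $\bc,\bs'$. That lemma applies with $\alpha=\delta/200$ and $\kappa=\alpha/1000$. With the trivial bound $\cN(\widehat\nu,3\kappa)\le2^{T+1}$, it gives $\cN(\Phi_{\bs'},\kappa)\lesssim2^{3T/5}$. By Minkowski's inequality,
\[
\Big(\frac1R\int_{-R}^R|\widehat\lambda_\bc(\xi)|^{1/\delta}\,d\xi\Big)^\delta\lesssim2^{-\kappa T}+2^{-2\delta T/5}\lesssim R^{-10^{-6}\delta}.
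\]
This holds for all $R\ge1$, uniformly in $\bc$. Since $m'\le1/\delta$ and $|q_i|\ge1$, \eqref{eq:esseen} and H\"older's inequality give, for $|I|=1/R$,
\[
\PP\Big(\sum_iq_iz_i\in I\Big)\lesssim\frac1R\int_{-R}^R\prod_{i\le m'}|\widehat\lambda_{\bc_i}(q_i\xi)|\,d\xi\lesssim R^{-10^{-6}m'\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
We may assume that $T$ is large. Put $\alpha=10^{-7}m\delta$. Then $\mathrm N(m,\alpha)$ holds by Lemma \ref{lem:N}, and $3\kappa\le\alpha/1000$. Let $\nu_0$ be the long measure, attached to $\bs,\bs'$. Write $\nu_1=\nu_0\boxtimes\tau_1$ and $\nu=\nu_1\boxtimes\tau_2$, where $\tau_1$ and $\tau_2$ are products of $m$ short measures each.

We check \eqref{eq:collision} for $\nu_0$. Let $n=mT$ and $r=\lceil\delta n\rceil\le T/100$, and let $\bb$ be the prefix of $\bs'$ in $\W_r$. Define $f(x)=(x-y_\bs)^{-2}$ on $J_\bs$, and $f=1$ on the remaining Schottky interval. By \eqref{eq:mobius} and \eqref{eq:distortion},
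\[
D(\bu)=f(x_\bu)\gamma_\bu'(x_\bb)\big(1+O(2^{-r})\big).
\]
Apply Lemma \ref{lem:pair} with $\eta=\delta/4$, keeping only the triples with this $\bb$. We get
\[
(\nu_0\times\nu_0)\{|x-x'|\le2^{-r}\}\lesssim2^{-2\delta n}2^{\delta(n+r)+\delta n/4}\lesssim2^{-m\delta T/2}.
\]
So $\nu_0$ satisfies \eqref{eq:collision}, with $K$ depending only on $\Gamma$.

The left-hand side of \eqref{eq:collision} is comparable to $R\int\nu([x,x+1/R])^2\,dx$, where $R=2^{T/100}$. It changes by a bounded factor under a dilation by $F\asymp1$. By Minkowski's inequality, $\nu_1$ therefore satisfies \eqref{eq:collision} as well. Two applications of Lemma \ref{lem:double} now give
\[
\cN(\widehat\nu_1,3\kappa)^2\lesssim2^{T/5}2^T,\qquad\cN(\widehat\nu,\kappa)^2\lesssim2^{T/5}\cN(\widehat\nu_1,3\kappa)\lesssim2^{4T/5}.
\]
This proves the lemma, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

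\bibitem{BKS} S. Baker, O. Khalil and T. Sahlsten, \emph{Fourier decay from $L^2$-flattening}, arXiv:2407.16699.

\bibitem{Bourgain} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010).

\bibitem{BD} J. Bourgain and S. Dyatlov, \emph{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. 27 (2017).

\bibitem{BGK} J. Bourgain, A. Glibichuk and S. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. 73 (2006).

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem{EK} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. 56 (2003).

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012).

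\bibitem{JS} T. Jordan and T. Sahlsten, \emph{Fourier transforms of Gibbs measures for the Gauss map}, Math. Ann. 364 (2016).

\bibitem{Kaufman} R. Kaufman, \emph{Continued fractions and Fourier transforms}, Mathematika 27 (1980).

\bibitem{Khalil} O. Khalil, \emph{Polynomial Fourier decay for Patterson-Sullivan measures}, arXiv:2404.09424.

\bibitem{KS} S. Konyagin and I. Shparlinski, \emph{Character sums with exponential functions and their applications}, Cambridge University Press, 1999.

\bibitem{LS} F. Lequen and T. Sahlsten, \emph{Quantitative Fourier decay for Patterson-Sullivan measures of dimension larger than $1/2$}, arXiv:2607.18010.

\bibitem{Li} J. Li, \emph{Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{LNP} J. Li, F. Naud and W. Pan, \emph{Kleinian Schottky groups, Patterson-Sullivan measures, and Fourier decay}, Duke Math. J. 170 (2021).

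\bibitem{Orponen} T. Orponen, \emph{On the projections of Ahlfors regular sets in the plane}, arXiv:2410.06872.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem{QR} M. Queff\'elec and O. Ramar\'e, \emph{Analyse de Fourier des fractions continues \`a quotients restreints}, Enseign. Math. 49 (2003).

\bibitem{Soares} L. Soares, \emph{Resonance counting and spectral gaps for hyperbolic surfaces via Fourier decay}, arXiv:2610.17276.

\bibitem{Wu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\end{thebibliography}

\end{document}
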